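\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of a quantitative Carleman estimate\\ for second order elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the quantitative Carleman estimate of Naki\'c, Rose and Tautenhahn for elliptic operators with Lipschitz coefficients. The conjugated equation is tested with a single multiplier, and after two integrations by parts only pointwise inequalities remain. The weight function and the class of admissible functions are unchanged. The condition on the parameter of the weight is weaker, and the explicit constants are no larger than the original ones.
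\end{abstract}

\section{Introduction}

Weighted inequalities with a large parameter have been a basic tool for unique continuation since the work of Carleman \cite{Carleman}. Aronszajn, Krzywicki and Szarski \cite{AKS} extended the method to elliptic operators with Lipschitz leading coefficients. For $L_0=-\diver(A\nabla)$ with such coefficients, Escauriaza and Vessella \cite{EV} constructed a weight $w$ comparable to $|x|$ for which
\begin{equation}\label{eq:EV}
 \alpha\int w^{1-2\alpha}|\nabla u|^2+\alpha^3\int w^{-1-2\alpha}u^2
 \le C\int w^{2-2\alpha}(L_0u)^2
\end{equation}
holds whenever $\alpha$ is large and $u$ is supported in a small punctured ball. A version for the Laplacian enters the proof of localization for the Anderson--Bernoulli model by Bourgain and Kenig \cite{BK}. Naki\'c, Rose and Tautenhahn \cite{NRT} established Ineq.~\eqref{eq:EV} on a ball of any prescribed radius, with the weight and all constants given explicitly. This form is needed for the scale-free unique continuation estimates of \cite{BTV}.

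The proof in \cite{NRT} follows \cite{EV,BK} and is long for two reasons. First, its multiplier has a zeroth order coefficient which contains $L_0w$. This coefficient cannot be differentiated, so it is split into a smooth and a rough part, and the equation is inserted a second time. Second, its vector field $wA\nabla w/(\nabla w^\T A\nabla w)$ produces a matrix for which several algebraic identities and a lengthy term by term estimate are required.

The purpose of this note is to show that both complications can be avoided. Suppose that $A(0)=I$, and write $r=|x|$. We conjugate with $r^{(2-d)/2}w^\alpha$, call the new unknown $v$, and test with
\[
 r^{-d}\euler^{\mu r}\,(Ax)^\T\nabla v ,
\]
where $\mu$ is the parameter of the weight. This has the following effects.
\begin{enumerate}[(i)]
\item Both terms on the left of Ineq.~\eqref{eq:EV} appear at once with the right sign, because $\euler^{\mu r}$ increases while $\euler^{\mu r}(rw'/w)^2=\euler^{-\mu r}$ decreases.
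\item The rough part of the conjugated operator is never differentiated. It is absorbed by completing a square.
\item The Jacobian of the unnormalized field $Ax$ is a multiple of the identity up to $O(r)$. Crude norm bounds for the remainder suffice, and no algebraic cancellation is needed.
\end{enumerate}

The ingredients have precedents. The weight is that of \cite{BK,NRT}, and the main integration by parts is the identity of Rellich \cite{Rellich}, which is also used in \cite{EV,NRT}. Testing with a weighted radial derivative, so that the tangential energy and the effective potential both contribute positively, is the energy method of Cardoso and Vodev \cite{CV}, in the form given by Datchev \cite{Datchev} for semiclassical resolvent bounds. Banerjee, Garofalo and Manna \cite{BGM} choose the conjugation so that Rellich's identity is applied to the field $r^{2-d}x$, more generally for Baouendi--Grushin operators. Their argument was extended to Lipschitz coefficients by Banerjee and Manna \cite{BM}, who use the normalized field and an additional interpolation argument, and who work on a small ball with unspecified constants. For singular weights one can also pass to the polar coordinates of \cite{AKS}, see \cite{Rueland}. Short proofs for non-singular weights are given in \cite{BV} and \cite[Appendix~A]{LL}. Our contribution is the observation that the multiplier above yields the whole theorem of \cite{NRT} directly.

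Section~\ref{sec:main} contains the statement, Section~\ref{sec:prelim} two elementary lemmata, and Section~\ref{sec:proof} the proof. The appendix compares our constants with those of \cite{NRT} and plays no role in the proof.

\section{Main result}\label{sec:main}

Let $d\ge1$, and let $B_\rho=\{x\in\RR^d:|x|<\rho\}$. For a matrix $M$ we write $\|M\|$ for the spectral norm and $\|M\|_\infty$ for the row sum norm. We consider
\[
 Lu=L_0u+b^\T\nabla u+cu,\qquad L_0u=-\diver(A\nabla u),
\]
under the following hypothesis, where $\rho>0$, $\vartheta_1\ge1$ and $\vartheta_2\ge0$.

\begin{assumption}[$\mathcal A(\rho,\vartheta_1,\vartheta_2)$]
We have $b\in L^\infty(B_\rho;\CC^d)$ and $c\in L^\infty(B_\rho;\CC)$. The matrices $A(x)$ are real and symmetric, and
\[
 \vartheta_1^{-1}I\le A(x)\le\vartheta_1I,\qquad
 \|A(x)-A(y)\|_\infty\le\vartheta_2|x-y|\qquad(x,y\in B_\rho).
\]
\end{assumption}

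Put $A_0=A(0)$. For $\mu>0$ the weight function is
\[
 w_{\rho,\mu}(x)=\varphi\bigl(|A_0^{-1/2}x|/\rho\bigr),\qquad
 \varphi(r)=r\exp\Bigl(-\int_0^r\frac{1-\euler^{-\mu t}}{t}\,\drm t\Bigr).
\]
Set $R=\sqrt{\vartheta_1}$, and let $\mu_1=\euler^{\mu R}$ if $\mu R\le1$ and $\mu_1=\euler\mu R$ otherwise. The integrand above lies between $0$ and $\min\{\mu,1/t\}$, and the integral of this minimum over $(0,R)$ is $\log\mu_1$. Hence
\begin{equation}\label{eq:weight}
 \frac{r\varphi'(r)}{\varphi(r)}=\euler^{-\mu r}
 \quad\text{and}\quad
 \varphi(r)\le r\le\mu_1\varphi(r)\qquad(0<r\le R).
\end{equation}
Nothing else about $\varphi$ will be used.

\begin{theorem}\label{thm:main}
Let $\mathcal A(\rho,\vartheta_1,\vartheta_2)$ hold, and suppose that
\[
 m:=\mu-10\,d\,\vartheta_1^{11/2}\vartheta_2\rho>0 .
\]
Define
\begin{equation}\label{eq:tilde}
 \tilde C=\frac{2\vartheta_1^4\mu_1^3\euler^{3\mu R}}{m},\qquad
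 \tilde\alpha_0=\euler^{\mu R}\max\Bigl\{\frac52|d-2|,\ \frac{8\mu^2R}{m}\Bigr\},
\end{equation}
and
\begin{equation}\label{eq:constants}
 C=6\tilde C,\qquad
 \alpha_0=\max\bigl\{\tilde\alpha_0,\ C\rho^2\|b\|_\infty^2\vartheta_1^{3/2},\
 C^{1/3}\rho^{4/3}\|c\|_\infty^{2/3}\vartheta_1^{1/2}\bigr\}.
\end{equation}
Then every $\alpha\ge\alpha_0$ and every complex-valued $u\in W^{2,2}(\RR^d)$ supported in $B_\rho\setminus\{0\}$ satisfy
\begin{equation}\label{eq:main}
 \int\Bigl(\alpha\rho^2w_{\rho,\mu}^{1-2\alpha}\,\nabla u^\T A\overline{\nabla u}
 +\alpha^3w_{\rho,\mu}^{-1-2\alpha}|u|^2\Bigr)
 \le C\rho^4\int w_{\rho,\mu}^{2-2\alpha}|Lu|^2 .
\end{equation}
If $b=0$ and $c=0$, then $C$ may be replaced by $\tilde C$.
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem~2.1 of \cite{NRT} is Ineq.~\eqref{eq:main} under the stronger condition $\mu>33\,d\,\vartheta_1^{11/2}\vartheta_2\rho$. In that range none of $\tilde C$, $\tilde\alpha_0$, $C$, $\alpha_0$ exceeds its counterpart in \cite{NRT}, see Appendix~\ref{app}. Theorem~\ref{thm:main} therefore contains that result, including its explicit constants. For $L=-\Delta$ and $\mu=1$ we obtain $\tilde C=2\euler^6$ and $\tilde\alpha_0=\euler\max\{\frac52|d-2|,8\}$, while the bounds recorded in \cite{NRT} are $8\euler^8d^2$ and $18\euler^{12}d^4$.
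\end{remark}

\section{Preliminary identities and pointwise estimates}\label{sec:prelim}

We work first with normalized coefficients; a linear substitution at the end of Section~\ref{sec:proof} reduces the theorem to this case. Put
\[
 \lambda=\vartheta_1^2,\qquad \ell=\vartheta_1^{3/2}\vartheta_2\rho,\qquad
 \mu_0=10\,d\lambda^2\ell,
\]
so that $m=\mu-\mu_0$. Let $\Omega\subset B_R$ be open with $0\in\Omega$, and let $A$ be real and symmetric with
\begin{equation}\label{eq:normal}
 A(0)=I,\qquad \lambda^{-1}I\le A(x)\le\lambda I,\qquad
 \|A(x)-A(y)\|\le\ell|x-y|\qquad(x,y\in\Omega).
\end{equation}
We write $|\xi|_A^2=\xi^\T A\xi$ and $\partial_\xi=\sum_k\xi_k\partial_k$. The Jacobian $DX$ of a vector field $X$ is the matrix with $(DX)\xi=\partial_\xi X$. Pointwise statements hold almost everywhere; in particular $\|\partial_\xi A\|\le\ell|\xi|$ by Rademacher's theorem. On $\Omega\setminus\{0\}$ we define
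\[
 r=|x|,\quad \nu=x/r,\quad a=\nu^\T A\nu,\quad Z=Ax,\quad E=DZ-aI,\quad \delta=\Tr E .
\]
Since $\nu^\T Z=ra$, the product rule gives, for smooth $g=g(r)$,
\begin{equation}\label{eq:radial}
 D(gZ)=g\,(aI+E)+g'Z\nu^\T,\qquad
 \diver(gZ)=(d\cdot g+rg')\,a+g\delta .
\end{equation}
The first lemma bounds all errors caused by the variable coefficients.

\begin{lemma}\label{lem:bounds}
For all $\xi\in\RR^d$ we have
\begin{align}
 |\delta|&\le\tfrac3{10}\mu_0ra,\label{eq:b1}\\
 \bigl|\delta\,|\xi|_A^2+\xi^\T(\partial_ZA-2EA)\xi\bigr|&\le\mu_0ra\,|\xi|_A^2,\label{eq:b2}\\
 |a\delta+\partial_Za|&\le\mu_0ra^2.\label{eq:b3}
\end{align}
\end{lemma}

\begin{proof}
By ellipticity, $|\xi|^2$ and $|A\xi|^2$ are at most $\lambda|\xi|_A^2$. In particular $1\le\lambda a$ and $|Z|\le r\sqrt{\lambda a}\le\lambda ra$. Using $\nu^\T\partial_\xi\nu=0$ in the second formula, we compute
\[
 E\xi=(A-I)\xi+(1-a)\xi+(\partial_\xi A)x,\qquad
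 \partial_\xi a=\nu^\T(\partial_\xi A)\nu+2(\partial_\xi\nu)^\T(A-I)\nu .
\]
Now $|1-a|\le\|A-I\|\le\ell r$ and $|\partial_\xi\nu|\le|\xi|/r$. It follows that $\|E\|\le3\ell r\le3\lambda\ell ra$ and $|\nabla a|\le3\ell$. Thus $|\delta|\le3d\lambda\ell ra$, which implies Ineq.~\eqref{eq:b1}. The left side of Ineq.~\eqref{eq:b2} is at most
\[
 \bigl(|\delta|+\lambda\ell|Z|+2\lambda\|E\|\bigr)|\xi|_A^2
 \le(3d\lambda+\lambda^2+6\lambda^2)\,\ell ra\,|\xi|_A^2\le\mu_0ra\,|\xi|_A^2,
\]
and that of Ineq.~\eqref{eq:b3} is at most $a|\delta|+3\ell|Z|\le(3d\lambda+3\lambda^2)\ell ra^2\le\mu_0ra^2$.
\end{proof}

The second lemma is Rellich's identity. It holds directly in $W^{2,2}$, so we shall not need to regularize.

\begin{lemma}\label{lem:rellich}
Let $X$ be a locally Lipschitz vector field on $\Omega\setminus\{0\}$, and let $v\in W^{2,2}(\RR^d)$ be real-valued with compact support in that set. Then
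\[
 2\int(\partial_Xv)\diver(A\nabla v)
 =\int\Bigl((\diver X)|\nabla v|_A^2+\nabla v^\T\bigl(\partial_XA-2(DX)A\bigr)\nabla v\Bigr).
\]
\end{lemma}

\begin{proof}
The field $2(\partial_Xv)A\nabla v-|\nabla v|_A^2X$ is in $W^{1,1}$ and has compact support, so its divergence has integral zero. In this divergence the two terms $\pm2X^\T(D^2v)A\nabla v$ cancel. What remains is the difference of the two sides' integrands.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the normalized case. Let $A$ satisfy \eqref{eq:normal}, let $w=\varphi(r)$, and let $u\in W^{2,2}(\RR^d)$ be real-valued with compact support in $\Omega\setminus\{0\}$. We claim that for $\alpha\ge\tilde\alpha_0$
\begin{equation}\label{eq:special}
 \int\bigl(\alpha w^{1-2\alpha}|\nabla u|_A^2+\alpha^3w^{-1-2\alpha}u^2\bigr)
 \le\tilde C\int w^{2-2\alpha}(L_0u)^2 .
\end{equation}

\paragraph{Conjugation.}
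Set
\[
 \kappa=\frac{d-2}{2},\qquad \gamma=\alpha\euler^{-\mu r},\qquad \beta=\gamma-\kappa,\qquad
 \Phi=\alpha\log w-\kappa\log r,
\]
and let $v=\euler^{-\Phi}u$ and $p=\partial_Zv$. By \eqref{eq:weight} we have $\nabla\Phi=\beta\nu/r$. Hence $A\nabla\Phi=\beta r^{-2}Z$, and Eq.~\eqref{eq:radial} gives
\[
 r^2\bigl(|\nabla\Phi|_A^2+\diver(A\nabla\Phi)\bigr)
 =(\beta^2+2\kappa\beta-\mu r\gamma)a+\beta\delta=qa+\varepsilon,
\]
where $q=\gamma^2-\kappa^2$ and $\varepsilon=\beta\delta-\mu r\gamma a$. Therefore
\begin{equation}\label{eq:conj}
 F:=-r^2\euler^{-\Phi}L_0u=r^2\diver(A\nabla v)+qav+2\beta p+\varepsilon v .
\end{equation}

\paragraph{The multiplier.}
Let $h=r^{-d}\euler^{\mu r}$. We multiply Eq.~\eqref{eq:conj} by $2hp$ and integrate. For the first term on the right we apply Lemma~\ref{lem:rellich} with $X=r^2hZ$. By Eq.~\eqref{eq:radial},
\[
 \diver X=r^2h\bigl((2+\mu r)a+\delta\bigr),\qquad
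 DX=r^2h\,(aI+E)+(\mu r-2\kappa)h\,Zx^\T .
\]
Since $\nabla v^\T Zx^\T A\nabla v=p^2$, we obtain
\begin{align}
 2\int hp\,r^2\diver(A\nabla v)
 &=\int r^2h\Bigl((\mu ra+\delta)|\nabla v|_A^2+\nabla v^\T(\partial_ZA-2EA)\nabla v\Bigr)
 +\int h(4\kappa-2\mu r)p^2\notag\\
 &\ge\int h\bigl(mr^3a|\nabla v|_A^2+(4\kappa-2\mu r)p^2\bigr),\label{eq:first}
\end{align}
where the inequality is \eqref{eq:b2}. For the second term we use $2pv=\partial_Z(v^2)$ and
\[
 d\cdot hq+r(hq)'=h(\mu rq-2\mu r\gamma^2)=-\mu rh(\gamma^2+\kappa^2).
\]
Integrating by parts, and applying Eq.~\eqref{eq:radial}, Ineq.~\eqref{eq:b3} and $|q|\le\gamma^2+\kappa^2$, we find
\begin{align}
 2\int hp\,qav=-\int\diver(ahqZ)\,v^2
 &=\int h\Bigl(\mu r(\gamma^2+\kappa^2)a^2-q(a\delta+\partial_Za)\Bigr)v^2\notag\\
 &\ge\int h\,mr\gamma^2a^2v^2.\label{eq:second}
\end{align}
The last two terms of Eq.~\eqref{eq:conj} are left as they are. As $\beta+\kappa=\gamma$, Ineqs.~\eqref{eq:first} and \eqref{eq:second} yield
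\begin{equation}\label{eq:sum}
 m\int hra\bigl(r^2|\nabla v|_A^2+\gamma^2av^2\bigr)
 \le\int h\bigl(2pF-2\varepsilon pv-(4\gamma-2\mu r)p^2\bigr).
\end{equation}

\paragraph{Completing the squares.}
The condition $\alpha\ge\tilde\alpha_0$ ensures that $\gamma\ge5|\kappa|$ and $m\gamma\ge8\mu^2r$ on $\Omega$. The first of these bounds gives $|\beta|\le\frac65\gamma$. Together with Ineq.~\eqref{eq:b1} and $\mu_0<\mu$ this shows $|\varepsilon|\le(1+\frac65\cdot\frac3{10})\mu r\gamma a\le\sqrt2\,\mu r\gamma a$. The second bound and $m\le\mu$ then give
\[
 \frac{\varepsilon^2}{\gamma}\le\frac14mr\gamma^2a^2
 \qquad\text{and}\qquad 4\gamma-2\mu r\ge3\gamma .
\]
So the bracket on the right of Ineq.~\eqref{eq:sum} is at most
\[
 (2pF-2\gamma p^2)+(-2\varepsilon pv-\gamma p^2)
 \le\frac{F^2}{2\gamma}+\frac{\varepsilon^2v^2}{\gamma}
 \le\frac{F^2}{2\gamma}+\frac14mr\gamma^2a^2v^2 .
\]
We move the last term to the left and multiply by $4$:
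\begin{equation}\label{eq:v}
 m\int hra\bigl(4r^2|\nabla v|_A^2+3\gamma^2av^2\bigr)\le2\int\frac{hF^2}{\gamma}.
\end{equation}

\paragraph{Return to $u$.}
We have $r\euler^{-\Phi}\nabla u=r\nabla v+\beta v\nu$. From $(s+t)^2\le4s^2+\frac43t^2$ and $\frac43\beta^2\le2\gamma^2$ we get
\[
 \euler^{-2\Phi}\bigl(r^2|\nabla u|_A^2+\gamma^2au^2\bigr)\le4r^2|\nabla v|_A^2+3\gamma^2av^2 .
\]
Since $h\euler^{-2\Phi}=r^{-2}\euler^{\mu r}w^{-2\alpha}$, Ineq.~\eqref{eq:v} multiplied by $\alpha$ implies
\[
 m\int w^{-2\alpha}\Bigl(\alpha\,\euler^{\mu r}ra\,|\nabla u|_A^2
 +\alpha^3\,\frac{\euler^{-\mu r}a^2}{r}\,u^2\Bigr)
 \le2\int\euler^{2\mu r}r^2w^{-2\alpha}(L_0u)^2 .
\]
Inserting $a\ge\lambda^{-1}$, $w\le r\le\mu_1w$ and $1\le\euler^{\mu r}\le\euler^{\mu R}$ gives Ineq.~\eqref{eq:special} with the constant $2\lambda^2\mu_1^3\euler^{3\mu R}/m=\tilde C$.

\paragraph{The general case.}
Now let $A$ and $u$ be as in the theorem. Substitute $x=\rho A_0^{1/2}y$ and put
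\[
 \hat A(y)=A_0^{-1/2}A(x)A_0^{-1/2},\qquad \hat u(y)=u(x),\qquad
 y\in\Omega:=A_0^{-1/2}B_1\subset B_R .
\]
Both $A_0^{1/2}$ and $A_0^{-1/2}$ have norm at most $\sqrt{\vartheta_1}$, and $\|M\|\le\|M\|_\infty$ for symmetric $M$. Hence $\hat A$ satisfies \eqref{eq:normal}. Moreover $w_{\rho,\mu}(x)=\varphi(|y|)$ and
\[
 \nabla\hat u^\T\hat A\overline{\nabla\hat u}=\rho^2\,\nabla u^\T A\overline{\nabla u},\qquad
 -\diver(\hat A\nabla\hat u)=\rho^2L_0u .
\]
We add Ineq.~\eqref{eq:special} for $\Re\hat u$ and for $\Im\hat u$, and cancel the constant Jacobian determinant. Writing $w=w_{\rho,\mu}$ and denoting the left side of Ineq.~\eqref{eq:main} by $J$, we obtain
\[
 J\le\tilde C\rho^4\int w^{2-2\alpha}|L_0u|^2\qquad(\alpha\ge\tilde\alpha_0).
\]
This is the assertion for $b=0$ and $c=0$. In general, $w\le\sqrt{\vartheta_1}$ on $B_\rho$, and so
\[
 w^2|L_0u|^2\le3w^2|Lu|^2+3\vartheta_1^{3/2}\Bigl(\|b\|_\infty^2\,w\,\nabla u^\T A\overline{\nabla u}
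 +\|c\|_\infty^2\,w^{-1}|u|^2\Bigr).
\]
For $\alpha\ge\alpha_0$, Eq.~\eqref{eq:constants} gives $3\tilde C\rho^4\vartheta_1^{3/2}\|b\|_\infty^2\le\alpha\rho^2/2$ and $3\tilde C\rho^4\vartheta_1^{3/2}\|c\|_\infty^2\le\alpha^3/2$. Thus
\[
 J\le3\tilde C\rho^4\int w^{2-2\alpha}|Lu|^2+\frac J2 .
\]
Since $J$ is finite, Ineq.~\eqref{eq:main} follows.\qed

\appendix
\section{Comparison of the constants}\label{app}

We verify Remark~\ref{rem:compare}. Suppose that $C_\mu:=\mu-33\,d\,\vartheta_1^{11/2}\vartheta_2\rho>0$, so that $C_\mu\le m\le\mu$. Denote by $\tilde C^*$ and $\tilde\alpha_0^*$ the constants which \cite[Section~4]{NRT} obtains for $b=0$ and $c=0$. In the notation of that section they satisfy $\tilde C^*=K_1/K_5$ and $\tilde\alpha_0^*=\alpha_2\ge K/(2K_5)$, and the definitions given there show that
\[
 K_5=\frac{C_\mu\euler^{-2\mu R}}{2(\vartheta_1\mu_1)^2},\qquad
 K_1\ge(\vartheta_1\mu_1)^2\euler^{2\mu R},\qquad
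 K\ge\mu\max\{d(d-1),6\}.
\]
Consequently
\[
 \tilde C^*\ge\frac{2\vartheta_1^4\mu_1^4\euler^{4\mu R}}{C_\mu}\ge\tilde C,\qquad
 \tilde\alpha_0^*\ge\max\{d(d-1),6\}\,\frac{\mu\,\euler^{2\mu R}}{C_\mu}\ge\tilde\alpha_0 .
\]
The last step uses $\frac52|d-2|\le\max\{d(d-1),6\}$ and $8\mu R\le6\euler^{\mu R}$. The constants for general $b$ and $c$ in \cite{NRT} arise from $\tilde C^*$ and $\tilde\alpha_0^*$ by the formulas in Eq.~\eqref{eq:constants}, which are monotone in both quantities. Hence the comparison extends to $C$ and $\alpha_0$.

\end{document}
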